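# Quadratically Constrained Adversarial Channels with Insufficient Myopia

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter of power $P$ faces a jammer of power $N$ who sees the whole codeword through Gaussian noise of variance $\sigma^2$. There is no common randomness. Zhang, Vatedka, Jaggi and Sarwate found the capacity for $N<D:=P\sigma^2/(P+\sigma^2)$. For the entire remaining range we give one explicit max–min functional $\Phi$ such that
$$\Phi[R_{\rm GV}]\le C_{\rm myop}\le \Phi[C_{\rm omni}].$$
Here $C_{\rm omni}$ is the optimal rate of spherical codes and $R_{\rm GV}$ is its Gilbert–Varshamov lower bound. Our achievable rate is the capacity throughout this range if and only if the Gilbert–Varshamov bound is tight, which is an open problem. Unconditionally, we show that the capacity jumps at $N=D$ for every $\sigma>0$. For $N\ge D$, deterministic codes achieve exactly the omniscient capacity, while stochastic codes beat $R_{\rm GV}$ wherever the capacity is positive. Finally, the capacity either drops to zero at the jump or vanishes quadratically at a larger jamming power.

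## I. Introduction and prior work

Alice wishes to convey a uniformly random message $m$ to Bob. She sends a vector $x\in\mathbb R^n$ of power at most $P$, which may depend on her private randomness. A jammer, James, knows the code and observes $z=x+w$, where $w$ is white Gaussian noise of variance $\sigma^2>0$ per symbol. He then chooses a vector $s$ of power at most $N$, and Bob receives $y=x+s$. Alice and Bob share no key. We write $C_{\rm myop}$ for the capacity under average probability of error, and $C_{\rm det}$ for the capacity of deterministic encoders.

If James observes nothing, the capacity is $\frac12\log(1+P/N)$ for $N<P$ and zero otherwise [3]. We therefore assume $N<P$. If he observes $x$ exactly, coding is sphere packing [4], and we denote the capacity by $C_{\rm omni}(N/P)$. This function is unknown. Its best known lower bound is the Gilbert–Varshamov (GV) rate
$$R_{\rm GV}(\nu)=\tfrac12\log\frac1{4\nu(1-\nu)}\quad(\nu\le\tfrac12),\qquad R_{\rm GV}(\nu)=0\quad(\nu\ge\tfrac12).$$
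The classical upper bounds for packings [5], [6] have recently been improved [7]–[9], but an exponential gap remains.

For a myopic James, Sarwate [2] found the capacity $C_{\rm rand}$ with unlimited common randomness. It is at least the list-decoding rate $R_{\rm LD}=\frac12\log(P/N)$. The main theorem of Zhang, Vatedka, Jaggi and Sarwate [1] shows that $C_{\rm det}=C_{\rm myop}=C_{\rm rand}$ when James is *sufficiently myopic*, that is, when
$$N<D:=\frac{P\sigma^2}{P+\sigma^2}.$$
It also shows that $C_{\rm myop}=0$ for $N\ge P(P+\sigma^2)/(2P+\sigma^2)$. Between these two values it gives $R_{\rm GV}(N/P)\le C_{\rm myop}\le C_{\rm rand}$, and we know of no later improvement. The authors of [1] suggest that private randomness and superposition coding may help there, and that packing bounds may give a better converse. We confirm both suggestions, and the two resulting bounds have the same form.

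### A. Organization of the paper

Sec. II outlines the results and methods, and Sec. III relates them to earlier work. Sec. IV collects notation and standard facts. The theorems are stated in Sec. V. The converse is proved in Sec. VI, achievability in Sec. VII, and the remaining results in Sec. VIII.

## II. Overview of results and proof techniques

### A. Overview of results

All of the following concern $D\le N<P$.

- **Stochastic codes.** Our two bounds differ only in whether $R_{\rm GV}$ or $C_{\rm omni}$ is inserted into the functional $\Phi$.
- **Deterministic codes.** We have $C_{\rm det}=C_{\rm omni}(N/P)$.
- **The myopia condition is sharp.** We have $C_{\rm myop}<R_{\rm LD}\le C_{\rm rand}$, so the capacity is discontinuous at $N=D$.
- **Low rates.** Near the point where the capacity vanishes, we determine it up to an explicit constant factor. Neither constant can be improved without new results on spherical codes.

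For example, let $\sigma^2=P$. As $N$ increases to $D=P/2$, the capacity tends to $0.5$ bits. At $N=P/2$ it lies between $0.035$ and $0.056$ bits, and $C_{\rm det}=0$.

### B. Proof techniques for the converse

James draws a fake codeword $x'$ from a posterior distribution and sends $x'-c$ for a suitable point $c$. Bob then sees $x+x'-c$, which is symmetric in the two codewords. When $N\ge D$, this attack defeats every code whose message James cannot decode.

Suppose that he can decode, and that his remaining uncertainty about $x$ has power $d$. The same attack forces the posterior means of different messages to be $2\sqrt{N-d}$ apart. A large $d$ relaxes this packing constraint. However, the Sobolev inequality shows that it also forces the observations belonging to one message to fill a large volume. Isoperimetry on the sphere combines the two constraints.

### C. Proof techniques for achievability

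Each message has a cloud of codewords, just dense enough that James cannot resolve it. Bob lists the codewords near $y$ and compares them in pairs. For a pair $x,x'$ he computes $c=x+x'-y$, the point that James would have used in the attack above. He prefers the codeword whose cloud center is closer to $c$.

## III. Comparison with other works

| Regime | Zhang et al. [1] | This work |
|---|---|---|
| $N<D$ | $C_{\rm det}=C_{\rm myop}=C_{\rm rand}$ | the range cannot be enlarged |
| $N>D$, lower bound | $R_{\rm GV}(N/P)$ | $\Phi[R_{\rm GV}]$, larger whenever $C_{\rm myop}>0$ |
| $N>D$, upper bound | $C_{\rm rand}$, or $0$ for large $N$ | $\Phi[C_{\rm omni}]<R_{\rm LD}$ |
| $N>D$, deterministic | the same two bounds | $C_{\rm det}=C_{\rm omni}(N/P)$ |

The theorem in [1] is stated with the boundary $N=D$ included in the first row. Its reverse list-decoding step needs strict inequality, and our converse shows that the boundary belongs with the other rows.

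Several of our tools have antecedents. Oracle-given sets and blob list-decoding are due to Dey, Jaggi and Langberg [10] and were adapted to this channel in [1]. We use a small oracle-given set sampled from the posterior. Dey et al. [11] beat the GV bound against insufficiently myopic erasures. Symmetrization and positivity for discrete myopic channels are studied in [12], [13], and the value of private randomness for myopic authentication in [14].

Decoding by pairwise tests is familiar from Csiszár and Narayan [15]. Passing to a subcode in a cap is the Elias argument, used on the sphere in [6]. Lemma 7 is a localized relative of Stam's inequality [16].

## IV. Notation and preliminaries

From now on all vectors are divided by $\sqrt n$. Thus $\|x\|^2\le P$, $\|s\|^2\le N$ and $w\sim\mathcal N(0,\sigma^2I/n)$. Logarithms are binary, $V_n$ is the volume of the unit ball, and measures on the unit sphere are normalized.

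The encoder is any Borel kernel. The decoder may be randomized, and $\chi_m(y)$ is the probability that it outputs $m$ on receiving $y$. A rate is achievable if the error probability, maximized over James's strategies, tends to zero along an infinite sequence of block lengths. The codes of Sec. VII exist at all large lengths.

Let $A(n,\nu)$ be the largest number of points in the unit ball of $\mathbb R^n$ with pairwise distances greater than $2\sqrt\nu$. Then $C_{\rm omni}(\nu)=\limsup_n\frac1n\log A(n,\nu)$.

**Fact 1** ([4], [5], [17]). The function $C_{\rm omni}$ is nonincreasing and continuous, and vanishes for $\nu\ge\frac12$. For $\nu\le\frac12$ we have $R_{\rm GV}(\nu)\le C_{\rm omni}(\nu)\le\frac12\log\frac1{2\nu}$.

Continuity holds because $2^{o(n)}r^{-n}$ balls of radius $r<1$ cover the unit ball [17]. This gives $C_{\rm omni}(r^2\nu)\le C_{\rm omni}(\nu)-\log r$.

**Fact 2.** A cap of fixed angular radius $\theta\in(0,\pi/2]$ has measure $2^{o(n)}\sin^n\theta$. For fixed $r\in(0,1]$, a uniform unit vector lies within $r+o(1)$ of a given subspace of dimension at most three with probability at most $2^{o(n)}r^n$.

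**Fact 3** (Lévy; see [18]). If a closed subset of the sphere has at least the measure of a cap of radius $\theta$, its $\theta'$-neighborhood has at least the measure of a cap of radius $\theta+\theta'$.

**Fact 4** (Sobolev inequality [19]). For $f\in W^{1,1}(\mathbb R^n)$, we have $\int\|\nabla f\|\ge nV_n^{1/n}\|f\|_{n/(n-1)}$.

## V. Formal statements of main results

Throughout, $D\le N<P$. The parameter $q\in[0,P]$ below represents the power that Alice devotes to private randomness. Put
$$d=\frac{q\sigma^2}{q+\sigma^2},\qquad a=\sqrt{P-q},\qquad \tau=\sqrt{q-d}=\frac q{\sqrt{q+\sigma^2}},\qquad \rho=\sqrt{N-d}.$$
Define $\alpha,\beta\in[0,\pi/2]$ by
$$\sin\alpha=\frac{\tau}{\sqrt{P-d}},\qquad \sin\beta=\frac{\rho}{\sqrt{P-d}}.$$
Then $\cos\alpha=a/\sqrt{P-d}$. For $q<P$ we have $\alpha<\pi/2$ and $\beta>0$. For a function $f$ on $(0,\infty)$, set
$$\Phi_q[f]=\inf_{0<\phi\le\pi/2-\alpha}\left\{\log\frac1{\sin(\alpha+\phi)}+f\!\left(\frac{\sin^2\beta}{\sin^2\phi}\right)\right\},\qquad \Phi[f]=\sup_{0\le q<P}\Phi_q[f].\tag{1}$$

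**Theorem 1.** For all $\sigma>0$ and $D\le N<P$,
$$\Phi[R_{\rm GV}]\le C_{\rm myop}\le\Phi[C_{\rm omni}]\qquad\text{and}\qquad C_{\rm det}=C_{\rm omni}(N/P).$$

**Corollary 2.** The identity $C_{\rm myop}=\Phi[R_{\rm GV}]$ holds for all $\sigma>0$ and $D\le N<P$ if and only if $C_{\rm omni}=R_{\rm GV}$.

In particular, beating our rate at a single parameter point would give spherical codes exponentially larger than the GV bound.

For explicit bounds, let $\phi_0=\arcsin\min\{1,\sqrt2\sin\beta\}$ and
$$\overline R=\max_{0\le q\le P}\ \log\frac1{\sin\min\{\alpha+\phi_0,\pi/2\}}.$$

**Corollary 3.** For all $\sigma>0$ and $D\le N<P$:

1. $C_{\rm myop}\le\Phi[C_{\rm omni}]\le\overline R<R_{\rm LD}$.
2. If $N\le P/2$, then $\Phi[R_{\rm GV}]>R_{\rm GV}(N/P)$.
3. $C_{\rm myop}\le\Phi[R_{\rm GV}]+\frac12$.

**Theorem 4.** If $\sigma^2\ge(1+\sqrt2)P$, then $C_{\rm myop}=0$ for all $N\ge D$. Otherwise, let $N_*=P/2+(3/2-\sqrt2)\sigma^2$, and let $a_*,\tau_*$ be the values of $a,\tau$ at $q_*=(\sqrt2-1)\sigma^2$. Then $N_*>D$, and $C_{\rm myop}>0$ exactly when $N<N_*$. At $N=N_*-\varepsilon$, as $\varepsilon\downarrow0$,
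$$(1-o(1))\frac{\varepsilon^2\log e}{2a_*^2(\tau_*^2+a_*^2/4)}\le C_{\rm myop}\le(1+o(1))\frac{\varepsilon^2\log e}{2a_*^2\tau_*^2}.\tag{2}$$
The left side is asymptotically exact if $C_{\rm omni}=R_{\rm GV}$. The right side is asymptotically exact if $C_{\rm omni}(\frac12-\delta)/\delta^2\to\infty$ as $\delta\downarrow0$.

Neither of the last two hypotheses is known to be false, since the known bounds place the order of $C_{\rm omni}(\frac12-\delta)$ only between $\delta^2$ and $\delta^2\log(1/\delta)$. By (2), the order of the myopic capacity does not depend on that question.

We record two relations for later use. Define $\gamma\in(0,\pi/2]$ by $\sin^2\gamma=(q+\sigma^2)/(P+\sigma^2)$. Then $\cos\gamma=a/\sqrt{P+\sigma^2}\le\cos\alpha$, and
$$\cos(\gamma-\alpha)=\frac{P}{\sqrt{(P+\sigma^2)(P-d)}}=\sqrt{\frac{P-D}{P-d}}\ge\cos\beta,\quad\text{so}\quad 0\le\gamma-\alpha\le\beta.\tag{3}$$
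If $\omega:=\alpha+\beta\le\pi/2$, then
$$a\cos\omega+\tau\sin\omega=\sqrt{P-N},\qquad a\tau\sin\omega\ge q\cos\omega.\tag{4}$$
The inequality holds because $a\tau\sin\gamma=q\cos\gamma$ and $\omega\ge\gamma$.

## VI. Theorem 1: Converse by posterior symmetrization

### A. James can decode the message

**Lemma 5.** Let $N\ge D$, and consider codes whose error probabilities are at most $\epsilon_n\to0$. There are noise levels $\sigma_n\to\sigma$ under which:

1. the maximum a posteriori estimate $\hat m(z)$ equals $m$ with probability $1-o(1)$;
2. the error probability is $o(1)$ even if James is told $m$.

*Proof.* The change of noise level is needed only for $N=D$. Let $\sigma_n^2=\sigma^2(1-k_n/\sqrt n)$, where $k_n\to\infty$ so slowly that $k_n=o(\sqrt n)$ and $\epsilon_ne^{k_n^2}\to0$. The likelihood ratio of the new noise law to the old one has second moment $(1-k_n^2/n)^{-n/2}\le e^{k_n^2}$. By Cauchy–Schwarz, the error probability is still $o(1)$, uniformly over strategies.

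Put $\kappa=P/(P+\sigma^2)$ and $c=\kappa z$. Given $x$, the variable $\|x-c\|^2=\|(1-\kappa)x-\kappa w\|^2$ has mean at most $D-\kappa^2\sigma^2k_n/\sqrt n$ and variance $O(1/n)$. It is therefore at most $N$ with probability $1-o(1)$.

James draws $(m',x')$ from the posterior law of $(m,x)$ given $z$. He sends $x'-c$ if his power allows it, and zero otherwise. The event $F$ that both $x$ and $x'$ lie within $\sqrt N$ of $c$ has probability $1-o(1)$. On $F$, Bob receives $y=x+x'-c$. Since $(m,x)$ and $(m',x')$ are exchangeable given $z$, the error probability is at least
$$\tfrac12\mathbb E\big[\mathbf 1_F\,(2-\chi_m(y)-\chi_{m'}(y))\big]\ge\tfrac12\Pr(F,\ m\ne m').$$
Hence $\Pr(m\ne m')=o(1)$, which proves the first claim. The second follows because James can run any message-aware strategy with $\hat m(z)$ in place of $m$. ∎

This settles deterministic codes. A jammer who knows $m$ then knows $x(m)$. So for all but an $o(1)$ fraction of the messages, $\chi_m>1/2$ on the whole closed ball of radius $\sqrt N$ about $x(m)$. These balls are disjoint, which gives $C_{\rm det}\le C_{\rm omni}(N/P)$. Conversely, every packing is a zero-error code.

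### B. Posterior means are separated

Call a probability measure $\mu$ *$\eta$-safe for $m$* if
$$\int(1-\chi_m(x+s))\,\mathrm d\mu(x)\le\eta\quad\text{whenever }\|s\|^2\le N.$$
If $\mu$ has mean $\hat x$, write $\operatorname{Var}\mu=\int\|x-\hat x\|^2\,\mathrm d\mu$.

**Lemma 6.** If $\mu,\mu'$ are $\eta$-safe for distinct messages $m,m'$ and have means $\hat x,\hat x'$, then
$$\tfrac14\|\hat x-\hat x'\|^2+\max\{\operatorname{Var}\mu,\operatorname{Var}\mu'\}\ge(1-2\eta)N.$$

*Proof.* Let $B$ be the ball of radius $\sqrt N$ about $c=(\hat x+\hat x')/2$. Put $p=\mu(B)$ and $p'=\mu'(B)$. Integrate
$$1\le\big(1-\chi_m(x+x'-c)\big)+\big(1-\chi_{m'}(x+x'-c)\big)$$
over $B\times B$ against $\mu\otimes\mu'$. Both $x'-c$ and $x-c$ are admissible attacks, so $pp'\le\eta(p+p')$. Thus one of the two masses, say $p$, is at most $2\eta$. Then
$$\operatorname{Var}\mu+\|\hat x-c\|^2=\int\|x-c\|^2\,\mathrm d\mu\ge(1-2\eta)N.\qquad∎$$

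### C. Uncertainty requires volume

**Lemma 7.** Let $n\ge10$, let $x$ have any law on the ball of radius $\sqrt P$, and let $z=x+w$ have density $p$. Put $\hat x=\mathbb E[x\mid z]$, and define $t(z)>0$ by $p(z)=1/(V_nt(z)^n)$. Then for $0<\eta<\sigma^2$,
$$\Pr\big(t(z)\|z-\hat x\|\ge\sigma^2-\eta\big)\ge c_0\eta^2,$$
where $c_0>0$ depends only on upper bounds for $P$ and $\sigma$.

*Proof.* Differentiating the Gaussian convolution gives Tweedie's formula $\nabla\log p=n(\hat x-z)/\sigma^2$. Fact 4 for $f=p^{1-1/n}$ gives $\mathbb E[p^{-1/n}\|\nabla\log p\|]\ge nV_n^{1/n}$. Hence $Y=t(z)\|z-\hat x\|$ satisfies $\mathbb EY\ge\sigma^2$.

On $\{t>r\}$ the density is less than $1/(V_nr^n)$, so
$$\Pr(t>r)\le\Pr(\|z\|>\sqrt r)+r^{-n/2}.$$
Thus $\mathbb Et^4=O(1)$. By Jensen's inequality, $\mathbb E\|z-\hat x\|^4\le\mathbb E\|w\|^4=O(1)$. Therefore $\mathbb EY^2=O(1)$. The claim now follows from
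$$\sigma^2\le\mathbb EY\le\sigma^2-\eta+\big(\mathbb EY^2\cdot\Pr(Y\ge\sigma^2-\eta)\big)^{1/2}.\qquad∎$$

### D. Proof of the upper bound

Take reliable codes with $M\ge2^{nR}$ messages, where $R>0$, and apply Lemma 5.

*Step 1: equal energies.* Append the coordinate $\zeta\lfloor\sqrt{P-\|x\|^2}/\zeta\rfloor$ to each codeword. Bob ignores it, and James sees it through independent noise of the same variance. It takes $O(1/\zeta)$ values, so a jammer for the original code can guess it and simulate the extra observation. The error probability therefore grows by a factor of at most $O(1/\zeta)$.

Let $\zeta\to0$ slowly, and call the new length $n$ again. The conclusions of Lemma 5 persist, and now $\|x\|^2=P-o(1)$ uniformly. The rate and the noise level change by $o(1)$.

*Step 2: good observations.* Let $\mu_{m,z}$ be the law of $x$ given $(m,z)$, and let $\hat x$ be its mean. Let $t_m$ be the function of Lemma 7 for the law of $x$ given $m$. Call $(m,z)$ *good* if:

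1. $m=\hat m(z)$, and $\mu_{m,z}$ is $\eta$-safe for $m$;
2. $\big|\|z\|^2-P-\sigma^2\big|\le\eta$ and $\big|\int\|z-x\|^2\,\mathrm d\mu_{m,z}-\sigma^2\big|\le\eta$;
3. $t_m(z)\|z-\hat x\|\ge\sigma_n^2-\eta$.

Fix a small $\eta>0$. Condition 1 holds with probability $1-o(1)$ by Lemma 5, because James can select a nearly optimal attack for each $(m,z)$. A measurable selection exists by [20, Prop. 7.50]. Condition 2 holds with probability $1-o(1)$ by concentration of $w$. Condition 3 holds with probability at least $c_0\eta^2$ by Lemma 7.

Let $\eta\to0$ slowly. Split the range $[0,P]$ of $\operatorname{Var}\mu_{m,z}$ into intervals of length $\eta$, keep the interval carrying the most good pairs by probability, and pass to a subsequence. We obtain a number $d$, a collection of $2^{-o(n)}M$ messages, and disjoint compact sets $\mathcal Z_m$ with $\Pr(z\in\mathcal Z_m\mid m)\ge2^{-o(n)}$. For $z\in\mathcal Z_m$, the pair $(m,z)$ is good and $\operatorname{Var}\mu_{m,z}=d+o(1)$.

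Uniformly over these pairs, up to $o(1)$,
$$\|\hat x\|^2=P-d,\qquad\|z-\hat x\|^2=\sigma^2-d,\qquad\|z\|^2=P+\sigma^2,\qquad\langle z,\hat x\rangle=P.$$
Cauchy–Schwarz gives $d\le D$. So $d=q\sigma^2/(q+\sigma^2)$ for some $q\in[0,P]$, and we use the notation of Sec. V for this $q$. By (3), the angle between $z$ and $\hat x$ is $\gamma-\alpha+o(1)$. By Lemma 6, the means belonging to distinct messages are at least $2\rho-o(1)$ apart.

*Step 3: volume.* Since $\sigma^2-d=\sigma^4/(q+\sigma^2)$, condition 3 gives $t_m\ge\sqrt{q+\sigma^2}-o(1)$ on $\mathcal Z_m$. Hence
$$\operatorname{vol}\mathcal Z_m\ge V_n\big(\sqrt{q+\sigma^2}-o(1)\big)^n.$$
Each $\mathcal Z_m$ thus fills at least a fraction $2^{-o(n)}\sin^n\gamma$ of the ball of radius $\sqrt{P+\sigma^2+\eta}$. Its radial projection onto the unit sphere has at least that measure. The sets $\mathcal Z_m$ are disjoint, so $0<R\le-\log\sin\gamma$. In particular $q<P$.

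*Step 4: a packing inside a cap.* Fix $\phi$ with $\min\{\beta,\pi/2-\alpha\}\le\phi\le\pi/2-\alpha$. By (3), $\phi\ge\gamma-\alpha$. Enlarge each radial projection by the angle $\phi-\gamma+\alpha$. By Facts 2 and 3, each enlarged set has measure at least $2^{-o(n)}\sin^n(\alpha+\phi)$. Some unit vector $\xi$ therefore lies in at least $2^{-o(n)}M\sin^n(\alpha+\phi)$ of these sets.

Each corresponding message has a mean $\hat x$ at angle at most $\phi+o(1)$ from $\xi$. These means lie within $\sqrt{P-d}\sin\phi+o(1)$ of the point $(\sqrt{P-d}\cos\phi)\,\xi$, and they are at least $2\rho-o(1)$ apart. Thus
$$2^{-o(n)}M\sin^n(\alpha+\phi)\le A\Big(n,\frac{\sin^2\beta}{\sin^2\phi}-o(1)\Big).$$
By Fact 1, $R$ is at most the expression in braces in (1) with $f=C_{\rm omni}$. Smaller values of $\phi$ do not lower the infimum, since for $\phi\le\beta$ the second term vanishes and the first is decreasing. Hence $R\le\Phi_q[C_{\rm omni}]\le\Phi[C_{\rm omni}]$. ∎

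## VII. Theorem 1: Achievability in the insufficiently myopic regime

### A. A second form of the rate

For $q<P$ and $b\ge0$, define
$$g(b)=\max\big\{2\xi_1\xi_3:\ \xi_1^2+\xi_2^2+\xi_3^2=1,\ \ \xi_1,\xi_3\ge0,\ \ a\xi_1+\tau\xi_2\le b\big\}.$$
This function is nondecreasing and, by compactness, right-continuous.

**Lemma 8.** $\Phi_q[R_{\rm GV}]=-\log g(\rho)$.

*Proof.* We may assume $\xi_2\le0$. Write
$$(\xi_1,\xi_2,\xi_3)=\big(\lambda\sin(\alpha+\phi),\,-\lambda\cos(\alpha+\phi),\,\sqrt{1-\lambda^2}\big),$$
with $0\le\lambda\le1$ and $-\alpha\le\phi\le\pi/2-\alpha$. The constraint becomes $\lambda\sin\phi\le\sin\beta$, and the objective becomes $2\lambda\sqrt{1-\lambda^2}\sin(\alpha+\phi)$. Small positive values of $\phi$ dominate all $\phi\le0$. For $\phi>0$, the largest allowed value of $2\lambda\sqrt{1-\lambda^2}$ is $2^{-R_{\rm GV}(\sin^2\beta/\sin^2\phi)}$. ∎

Taking $\phi=\pi/2$ gives $\Phi_0[R_{\rm GV}]\le R_{\rm GV}(N/P)$, and packings achieve that rate. So fix $0<q<P$ and $0<R<\Phi_q[R_{\rm GV}]$. Then $\omega=\alpha+\beta<\pi/2$, since otherwise $\Phi_q[R_{\rm GV}]=0$. Taking $\phi=\beta$ in (1) gives $R<-\log\sin\omega$. Choose $b>\rho$ with $R<-\log g(b)$. Then choose $d'\in(0,d)$ with $\sqrt{N-d'}<b$.

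### B. Coding scheme

Set
$$\eta=n^{-1/3},\qquad M=\lceil2^{nR}\rceil,\qquad T=\lceil(q/d)^{n/2}2^{n\eta}\rceil.$$

**Codebook.** Draw centers $u(1),\dots,u(M)$ uniformly from the sphere of radius $\sqrt{a^2-3\eta}$. Draw $v(m,j)\sim\mathcal N(0,qI/n)$ for $j\le T$. All draws are independent. The *cloud* of $m$ consists of the codewords $x(m,j)=u(m)+v(m,j)$.

A codeword $u+v$ is *regular* if $|\|v\|^2-q|\le\eta$ and $|\langle u,v\rangle|\le\eta$. A regular codeword has power at most $P$. A given codeword is irregular with probability $e^{-\Omega(n^{1/3})}$.

**Encoder.** Alice picks $j$ uniformly. She sends $x(m,j)$ if it is regular, and zero otherwise. In the analysis we let her always send $x(m,j)$. This changes the error probability by at most the probability of picking an irregular codeword.

**Decoder.** Bob lists the regular codewords within $\sqrt N$ of $y$. For $m\ne m'$, let $\Delta_{mm'}$ be the unit vector along $u(m)-u(m')$. A listed codeword $x$ of $m$ *beats* a listed codeword $x'$ of $m'$ if
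$$\langle x+x'-y,\Delta_{mm'}\rangle>0.$$
Bob outputs $m$ if some listed codeword of $m$ beats every listed codeword of every other message. Two codewords cannot beat each other, so at most one message qualifies. If none does, he declares an error.

### C. The oracle-given set and the typical events

Give James the message $m$, and let $j_1$ be Alice's index. Put $K=\lceil n^{1/4}\rceil$. Draw $j_2,\dots,j_K$ independently from the posterior of $j_1$ given the codebook, $m$ and $z$. Write $x_i=x(m,j_i)$.

Given the codebook, $m$ and $z$, these $K$ codewords are i.i.d. and independent of $s$. For every codebook and strategy, the error probability is therefore
$$\mathbb E\Big[\frac1K\,\#\{i:\ x_i+s\text{ is not decoded to }m\}\Big].\tag{5}$$
Write $u=u(m)$, and define
$$\hat v=\frac q{q+\sigma^2}(z-u),\qquad\hat x=u+\hat v,\qquad e_i=x_i-\hat x.$$
Given $m$, all these variables are independent of the other clouds.

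Let $\mathcal S$ be an $\eta$-net of James's power ball, with $|\mathcal S|=2^{O(n\log n)}$, and put $L=\lceil\log^2n\rceil$. Call a regular codeword $x(m',j)$, $m'\ne m$, *aligned* with $s_0\in\mathcal S$ if, for some $i\le K$,
$$\operatorname{dist}\big(v(m',j),\ \operatorname{span}\{u,u(m'),x_i+s_0\}\big)^2<d'.$$
We use four events.

- $\mathcal E_1$: all $x_i$ are regular, $\|\hat v\|=\tau+O(\eta)$ and $|\langle u,\hat v\rangle|\le\eta$. Moreover, $|\|e_i\|^2-d|\le\eta$ and $|\langle e_i,e_k\rangle|\le\eta$ for all $i\ne k$.
- $\mathcal E_2$: for each $s_0\in\mathcal S$, fewer than $L$ messages $m'\ne m$ have a regular codeword within $\sqrt N+\eta$ of some $x_i+s_0$.
- $\mathcal E_3$: for each $s_0\in\mathcal S$ and $m'\ne m$, fewer than $L$ codewords of $m'$ are aligned with $s_0$.
- $\mathcal E_4$: $\langle\hat x,\Delta_{mm'}\rangle>b$ for all $m'\ne m$.

### D. Unique decoding

**Lemma 9.** If $\mathcal E_1,\dots,\mathcal E_4$ hold and $n$ is large, then for every admissible $s$, all but $O(L^4)$ of the vectors $x_i+s$ are decoded to $m$.

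*Proof.* Choose $s_0\in\mathcal S$ within $\eta$ of $s$. Let $\mathcal F$ contain $\hat x$ and $s$. For each message $m'$ counted in $\mathcal E_2$, add to $\mathcal F$ the vector $\Delta_{mm'}$ and the aligned codewords of $m'$. This gives $O(L^2)$ vectors of bounded norm.

The Gram matrix of the $e_i$ has operator norm at most $d+K\eta=O(1)$. Hence $\sum_i\langle e_i,f\rangle^2=O(1)$ for each $f\in\mathcal F$. So all but $O(L^4)$ indices $i$ satisfy $|\langle e_i,f\rangle|\le1/L$ for every $f\in\mathcal F$.

Fix such an $i$ and put $y=x_i+s$. The codeword $x_i$ is listed. Let $x'=u(m')+v'$ be a listed codeword of another message, and put $\Delta=\Delta_{mm'}$. Then $m'$ is counted in $\mathcal E_2$, so $\langle e_i,\Delta\rangle=o(1)$. We claim that
$$\langle y-x',\Delta\rangle^2\le N-d'+o(1).\tag{6}$$

Suppose $x'$ is not aligned. The subspace $H=\operatorname{span}\{u,u(m'),x_i+s_0\}$ contains $\Delta$. Modulo $H$, the vector $y-x'$ equals $s-s_0-v'$, so its distance from $H$ is at least $\sqrt{d'}-\eta$. Since $\|y-x'\|^2\le N$, (6) follows.

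Suppose $x'$ is aligned. Then $x'\in\mathcal F$, so
$$\langle y-x',e_i\rangle=\|e_i\|^2+\langle\hat x+s-x',e_i\rangle=d+o(1).$$
The unit vectors $e_i/\|e_i\|$ and $\Delta$ are asymptotically orthogonal. Hence $\langle y-x',\Delta\rangle^2\le N-d+o(1)$, and (6) follows again.

Finally, $\mathcal E_4$ gives $\langle x_i,\Delta\rangle\ge b-o(1)$. Therefore
$$\langle x_i+x'-y,\Delta\rangle\ge b-\sqrt{N-d'}-o(1)>0,$$
so $x_i$ beats $x'$. ∎

### E. Probabilities of the typical events

**Lemma 10.** Each of $\mathcal E_1,\dots,\mathcal E_4$ has probability $1-o(1)$ over the codebook, $m$, $z$ and the oracle-given set.

*Proof for $\mathcal E_1$.* Condition on the centers and on $m$. The vectors $\hat v$ and $e_1$ are independent centered Gaussians with covariances $\tau^2I/n$ and $dI/n$. Each pair $(\hat v,e_i)$ has this same law. Gaussian and chi-square tail bounds therefore give every requirement except the one on $\langle e_i,e_k\rangle$.

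For that one, write $v_j=v(m,j)$. Let $\Lambda(v)$ be the ratio of the densities of $\mathcal N(v,\sigma^2I/n)$ and $\mathcal N(0,(q+\sigma^2)I/n)$ at the point $z-u$. Put $\bar\Lambda=T^{-1}\sum_j\Lambda(v_j)$. The posterior mass of $j$ is $\Lambda(v_j)/(T\bar\Lambda)$. We use three estimates.

First, given the codebook, $\bar\Lambda$ is the likelihood ratio of the true law of $z-u$ to the reference Gaussian. Hence $\Pr(\bar\Lambda<1/n)\le1/n$.

Second, $\log\Lambda(v_{j_1})$ is a sum of $n$ i.i.d. subexponential variables of mean $\frac12\log(1+q/\sigma^2)=\frac12\log(q/d)$. By Bernstein's inequality, $\Lambda(v_{j_1})/T\le2^{-n\eta/2}$ except with probability $e^{-\Omega(n^{1/3})}$.

Third, for $j\ne j_1$ the vector $v_j$ is independent of $(v_{j_1},z)$. Weighting its law by $\Lambda$ gives $\mathcal N(\hat v,dI/n)$. Thus
$$\mathbb E\Big[\frac1T\sum_{j\ne j_1}\Lambda(v_j)\,\mathbf 1\{|\langle e_1,v_j-\hat v\rangle|>\eta\}\Big]\le e^{-\Omega(n^{1/3})}.$$

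Together these give $\Pr(|\langle e_1,e_2\rangle|>\eta)\le1/n+ne^{-\Omega(n^{1/3})}$. By exchangeability the same bound holds for each of the $O(\sqrt n)$ pairs, and a union bound applies.

*Proof for $\mathcal E_2$.* We first show that, uniformly in $y$,
$$\Pr\big(\text{a given cloud has a regular codeword within }\sqrt N+\eta\text{ of }y\big)\le2^{o(n)}\sin^n\omega.\tag{7}$$
Let $x'=u'+v'$ be such a codeword. Then $y\ne0$, and $\bar y=y/\|y\|$ satisfies
$$\langle x',\bar y\rangle\ge\sqrt{\|x'\|^2-(\sqrt N+\eta)^2}=\sqrt{P-N}-o(1).\tag{8}$$
Let $p=(p_1,p_2)$ be the projection of $\bar y$ onto the plane spanned by $(u',v')$, written in the Gram–Schmidt basis. By Fact 2, the event $p_1>\cos\omega$, which depends only on $u'$, has probability at most $2^{o(n)}\sin^n\omega$.

Suppose instead that $p_1\le\cos\omega$. By (8), $ap_1+\sqrt q\,p_2\ge\sqrt{P-N}-o(1)$. By (4), the point
$$p^*=\Big(\cos\omega,\frac{\tau\sin\omega}{\sqrt q}\Big)=\frac{\tau\sin\omega}q\,(a,\sqrt q)-\Big(\frac{a\tau\sin\omega}q-\cos\omega\Big)(1,0)$$
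meets both constraints with equality, up to the $o(1)$ term, and the two scalar coefficients on the right are nonnegative. Hence $\langle p,p^*\rangle\ge\|p^*\|^2-o(1)$, and so
$$1-\|p\|^2\le1-\|p^*\|^2+o(1)=(d/q)\sin^2\omega+o(1).$$
The left side is the squared distance from $\bar y$ to a uniformly random plane. By Fact 2, this event has probability at most $2^{o(n)}(d/q)^{n/2}\sin^n\omega$ for each codeword. Summing over the $T$ codewords proves (7).

Now condition on $m$, its cloud, $z$ and the $x_i$. The other clouds remain independent. Since $R<-\log\sin\omega$, the event $\mathcal E_2$ fails with probability at most
$$|\mathcal S|\big(MK2^{o(n)}\sin^n\omega\big)^L\le 2^{O(n\log n)-\Omega(nL)}=o(1).$$

*Proof for $\mathcal E_3$.* Fix $s_0$ and $m'\neq m$, and condition on everything except the vectors $v(m',\cdot)$. By Fact 2, the codewords of $m'$ are aligned independently, each with probability at most $K2^{o(n)}(d'/q)^{n/2}$. Since $d'<d$, the product of this bound and $T$ is $2^{-\Omega(n)}$. So $\mathcal E_3$ fails with probability at most $M|\mathcal S|2^{-\Omega(nL)}=o(1)$.

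*Proof for $\mathcal E_4$.* Condition on $u$ and $\hat v$ satisfying the bounds in $\mathcal E_1$. In the Gram–Schmidt basis of $H=\operatorname{span}\{u,\hat v\}$, we have $\hat x=(a,\tau)+o(1)$. Let $(\xi_1,\xi_2)$ be the projection of $\Delta=\Delta_{mm'}$ onto $H$, and let $\xi_3=\operatorname{dist}(\Delta,H)$.

The centers have equal norms, so $\xi_1\ge0$ and $u(m')=u-2\langle u,\Delta\rangle\Delta$. Hence the direction of $u(m')$ is at distance $2\xi_1\xi_3$ from $H$. If $\langle\hat x,\Delta\rangle\le b$, this distance is at most $g(b)+o(1)$. By Fact 2 and a union bound, this occurs for some $m'$ with probability at most $M2^{o(n)}g(b)^n=o(1)$. ∎

By Lemma 10, there is a codebook for which the four events have conditional probability $1-o(1)$. They do not depend on James's strategy. Since $L^4=o(K)$, Lemma 9 shows that (5) is $o(1)$ uniformly over strategies. This completes the proof of Theorem 1. ∎

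## VIII. Explicit bounds and the low-rate regime

### A. Proof of Corollary 2

If $C_{\rm omni}=R_{\rm GV}$, the two bounds of Theorem 1 coincide. Conversely, assume the identity and let $\sigma^2<N$. Taking $\phi=\pi/2-\alpha$ in (1) gives $\Phi_q[R_{\rm GV}]\le R_{\rm GV}(\rho^2/a^2)$, and $\rho^2/a^2\ge(N-\sigma^2)/P$. Hence
$$C_{\rm omni}(N/P)\le C_{\rm myop}=\Phi[R_{\rm GV}]\le R_{\rm GV}\big((N-\sigma^2)/P\big).$$
Let $\sigma\to0$. ∎

### B. Proof of Corollary 3

Put $h(q)=d+a^2/2$ and $\varepsilon_q=h(q)-N=a^2/2-\rho^2$. For $q<P$,
$$\varepsilon_q>0\iff\alpha+\phi_0<\pi/2\iff g(\rho)<1.\tag{9}$$
The second equivalence holds because $2\xi_1\xi_3=1$ only at $(1/\sqrt2,0,1/\sqrt2)$.

For item 1, take $\phi=\min\{\phi_0,\pi/2-\alpha\}$ in (1). The second term vanishes, so $\Phi[C_{\rm omni}]\le\overline R$. If the maximum defining $\overline R$ is positive, then at the maximizing $q$ we have $\omega<\alpha+\phi_0<\pi/2$. By (4),
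$$\sqrt{P-N}\ge(a+q/a)\cos\omega=(P/a)\cos\omega\ge\sqrt P\cos\omega.$$
Thus $\sin^2(\alpha+\phi_0)>\sin^2\omega\ge N/P$, which gives $\overline R<R_{\rm LD}$.

For item 2, the case $N=P/2$ follows from (9), since $h(0)=P/2$ and $h'(0)=1/2$. So let $\nu=N/P<1/2$. For unit vectors,
$$(2\xi_1\xi_3)^2=4\xi_1^2(1-\xi_1^2)-4\xi_1^2\xi_2^2.\tag{10}$$
As $q\to0$, we have $\tau=O(q)$ and $\rho^2/a^2=\nu-cq+O(q^2)$, where $c=(P-N)/P^2$. The constraint in $g(\rho)$ therefore gives $\xi_1^2\le\nu-cq+O(q|\xi_2|+q^2)$.

If $\xi_1^2\le\nu/2$, then (10) is below $4\nu(1-\nu)$ by a fixed amount. Otherwise, concavity bounds (10) by
$$4\nu(1-\nu)-4(1-2\nu)cq+O(q|\xi_2|+q^2)-2\nu\xi_2^2.$$
The last two terms together are at most $O(q^2)$. So $g(\rho)^2<4\nu(1-\nu)$ for small $q>0$, and Lemma 8 applies.

Item 3 follows from $C_{\rm omni}\le R_{\rm GV}+\frac12$, a consequence of Fact 1. ∎

In the example of Sec. II, take $P=\sigma^2=1$ and $N=1/2$. Then $\sin\alpha=q$ and $\sin^2\phi_0=1-q$. The maximum in $\overline R$ is at $q=1/3$ and equals $\frac12\log\frac{27}{25}<0.056$. Evaluating Lemma 8 at $q=0.4$ gives $g(\rho)^2\approx0.9522$, and hence a rate above $0.035$.

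### C. Proof of Theorem 4

The function $h$ is strictly concave, with $h'(q)=\sigma^4/(q+\sigma^2)^2-1/2$, $h'(q_*)=0$ and $h(P)=D$. If $q_*\ge P$, then $h\le D$ on $[0,P]$, so $\overline R=0$. Otherwise $\max h=h(q_*)=N_*>D$. The positivity statement follows from (9), Lemma 8 and Corollary 3.

Now let $N=N_*-\varepsilon$. Only values of $q$ with $0<\varepsilon_q\le\varepsilon$ contribute to either bound. They converge to $q_*$ as $\varepsilon\to0$, and $\varepsilon_{q_*}=\varepsilon$. The next two expansions are uniform over these $q$.

*Upper bound.* We have
$$\cos(\alpha+\phi_0)\cos(\alpha-\phi_0)=\cos^2\alpha-\sin^2\phi_0=\frac{2\varepsilon_q}{P-d}.$$
Also $\cos(\alpha-\phi_0)\sim\sin2\alpha=2a\tau/(P-d)$. Thus $\cos(\alpha+\phi_0)\sim\varepsilon_q/(a\tau)$, and $\overline R$ is asymptotic to the right side of (2).

*Lower bound.* The maximizer in $g(\rho)$ tends to $(1/\sqrt2,0,1/\sqrt2)$. Write $\xi_1=1/\sqrt2-r$. Then (10) equals $1-(1+o(1))(8r^2+2\xi_2^2)$, and the constraint reads
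$$ar-\tau\xi_2\ge\frac a{\sqrt2}-\rho\sim\frac{\varepsilon_q}{\sqrt2\,a}.$$
Minimizing the quadratic form gives $1-g(\rho)^2\sim\varepsilon_q^2/\big(a^2(\tau^2+a^2/4)\big)$. So $\Phi[R_{\rm GV}]$ is asymptotic to the left side of (2). By Corollary 2, that side is exact if $C_{\rm omni}=R_{\rm GV}$.

*Attaining the upper constant.* Assume $C_{\rm omni}(\frac12-\delta)/\delta^2\to\infty$. Take $q=q_*$, fix $0<\lambda<\lambda'<1$, and set
$$R=\frac{\lambda^2\varepsilon^2\log e}{2a^2\tau^2},\qquad\delta=\frac{(1-\lambda')\varepsilon}{2a^2}.$$
For small $\varepsilon$ we have $R<C_{\rm omni}(\frac12-\delta)$. Lifting a ball to a hemisphere in one more dimension does not decrease distances. So for infinitely many $n$ there are $M$ centers of norm $\sqrt{a^2-3\eta}$ with pairwise inner products at most $2a^2\delta$. Use these centers in Sec. VII.

The proofs of Lemma 9, $\mathcal E_1$ and $\mathcal E_3$ did not use the randomness of the centers. It remains to verify $\mathcal E_4$ for some $b>\rho$, after which $d'$ is chosen as before, and to verify $\mathcal E_2$. By Gaussian tails and a union bound, with probability $1-o(1)$,
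$$\langle u(m'),\hat v\rangle\le\lambda'\varepsilon\quad\text{and}\quad\langle u(m'),e_i\rangle\le\varepsilon\sqrt d/\tau\qquad\text{for all }m',i.\tag{11}$$

For $\mathcal E_4$, put $\ell=\|u-u(m')\|$. Then $\langle\hat x,\Delta_{mm'}\rangle\ge\ell/2-\lambda'\varepsilon/\ell-o(1)$. This is positive for small $\varepsilon$, and
$$(\ell/2-\lambda'\varepsilon/\ell)^2\ge\ell^2/4-\lambda'\varepsilon\ge\rho^2+(1-\lambda')\varepsilon/2-o(1).$$
So $\mathcal E_4$ holds for some $b>\rho$.

For $\mathcal E_2$, the constants $c_1,c_2,c_3>0$ below do not depend on $\varepsilon$. Note that $P-N\ge\tau^2+a^2/2$, and define $c_1$ by $\tau+3c_1=\sqrt{\tau^2+a^2/2}$. By (8), a regular codeword $u'+v'$ within $\sqrt N+\eta$ of $y=x_i+s_0$ satisfies
$$\langle v',\bar y\rangle\ge\tau+c_1\qquad\text{or}\qquad\langle u',\bar y\rangle\ge c_1.$$

In the first case $\operatorname{dist}(v',\mathbb Ry)^2\le d-c_1^2$. By Fact 2, a given cloud contains such a codeword with probability at most $2^{-c_2n}$. For small $\varepsilon$ we have $R<c_2$. The union bound used for $\mathcal E_2$ then shows that, with probability $1-o(1)$, each $s_0$ has fewer than $L/2$ such messages.

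In the second case, use $\|y\|\ge\sqrt P-\sqrt{N_*}-o(1)$ and (11). For small $\varepsilon$ they give $\langle u',\hat x+s_0\rangle\ge c_3$. If $k$ centers satisfy this, Cauchy–Schwarz applied to their sum gives
$$k^2c_3^2\le4P\,(ka^2+2k^2a^2\delta).$$
Hence $k=O(1)$ for small $\varepsilon$. So $\mathcal E_2$ holds and $R$ is achievable. Letting $\lambda\to1$ completes the proof. ∎

## IX. Concluding remarks and future directions

1. The exact value of $C_{\rm myop}$ remains unknown when $\sigma^2<(1+\sqrt2)P$ and $D\le N<N_*$. An explicit formula for this whole region would determine the rate of spherical codes. Indeed, Theorem 1 with $\phi=\pi/2-\alpha$ gives $C_{\rm omni}(N/P)\le C_{\rm myop}\le C_{\rm omni}((N-\sigma^2)/P)$ for $\sigma^2<N$.
2. We have not proved that $C_{\rm myop}=\Phi[C_{\rm omni}]$ unconditionally. Our achievability proof uses more about the centers than their minimum distance, and we could substitute arbitrary packings only at low rates.
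3. The posterior attack of Lemma 5 and the small oracle-given set of Sec. VII may also be useful for discrete myopic channels.
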